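\documentclass[british,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Recurrence for Group Extensions via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaerisch characterised the recurrent potentials on a group extension of a countable Markov shift which depend only on the base. They are those for which a twist by a homomorphism into the positive reals yields a Gibbs measure whose product with counting measure is conservative. We give a short proof which does not use Sarig's Perron--Frobenius theorem for recurrent potentials or the ergodic theory of Markov fibred systems. The eigenfunction comes from Fatou's lemma and a maximum principle, and the eigenmeasure is then lifted from the base. The only theorem quoted from the thermodynamic formalism is the one providing Gibbs measures on the base. The proof also covers periodic extensions.
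\end{abstract}


\maketitle

\section{Introduction and Statement of Results}

Let $(\Sigma,\sigma)$ be a Markov shift over a countable alphabet $I$, let $G$ be a countable group with counting measure $\lambda$, and let $\Psi:I^{*}\to G$ be a homomorphism defined on the semigroup of finite words. We study the \emph{group-extended Markov system}
\[
\sigma\rtimes\Psi:\Sigma\times G\to\Sigma\times G,\qquad (x,g)\mapsto(\sigma x,\,g\Psi(x_{1})),
\]
and write $\pi_{1},\pi_{2}$ for the two coordinate projections of $\Sigma\times G$. A H\"older continuous potential $\varphi:\Sigma\to\R$ can be lifted to $\varphi\circ\pi_{1}$. It can also be twisted by a homomorphism $c:G\to(\R^{+},\cdot)$, which gives the potential
\[
\varphi_{c}(x):=\varphi(x)-\log c(\Psi(x_{1})),\qquad x\in\Sigma.
\]
We denote the Gurevi\v{c} pressure by $\cP$, the Perron--Frobenius operator of a potential $f$ by $\cL_{f}$, and its invariant Gibbs measure by $\mu_{f}$. The definitions, including that of recurrence, are given in Section \ref{sec:prelim}.

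Our purpose is to give a short proof of the following theorem of Jaerisch \cite[Theorem 1.1]{Jae}.

\begin{thm}\label{thm:main}
Assume that $\Sigma$ is finitely primitive, that $(\Sigma\times G,\sigma\rtimes\Psi)$ is irreducible, and that $\varphi:\Sigma\to\R$ is H\"older continuous with $P:=\cP(\varphi\circ\pi_{1},\sigma\rtimes\Psi)<\infty$. The potential $\varphi\circ\pi_{1}$ is recurrent if and only if, for some homomorphism $c:G\to(\R^{+},\cdot)$, the pressure $\cP(\varphi_{c},\sigma)$ is finite and $\mu_{\varphi_{c}}\times\lambda$ is conservative. In that case $c$ is unique and has the following properties.
\begin{enumerate}
\item\label{it:pressure} $\cP(\varphi_{c},\sigma)=P$.
\item\label{it:function} Up to constant multiples, $\e^{-P}\cL_{\varphi_{c}}$ has exactly one positive continuous fixed point $h_{1}$, and $\e^{-P}\cL_{\varphi\circ\pi_{1}}$ has exactly one positive continuous fixed point, namely $h=(h_{1}\circ\pi_{1})(c\circ\pi_{2})$. The function $h_{1}$ is H\"older continuous and bounded, so $h$ is bounded on cylinders.
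\item\label{it:measure} Up to constant multiples, $\e^{-P}\cL^{*}_{\varphi\circ\pi_{1}}$ fixes exactly one measure which is positive and finite on cylinders, namely $\nu=(c\circ\pi_{2})^{-1}\,d(\nu_{1}\times\lambda)$. Here $\nu_{1}$ is the unique probability measure fixed by $\e^{-P}\cL^{*}_{\varphi_{c}}$.
\item\label{it:equilibrium} With the normalisation $\int h_{1}\,d\nu_{1}=1$, the equilibrium measure $h\,d\nu$ of $\varphi\circ\pi_{1}$ equals $\mu_{\varphi_{c}}\times\lambda$.
\end{enumerate}
\end{thm}

\begin{rem*}
In \cite{Jae} the extension is assumed to be topologically mixing, and $h$ is shown to be unique among functions bounded on cylinders. Our argument needs neither restriction.
\end{rem*}

The proof in \cite{Jae} applies Sarig's theorem on recurrent potentials \cite{Sar01} to the extension, and most of the work lies in that theorem. There one first constructs a conservative eigenmeasure on a non-compact space, by a Patterson-type limit and a tightness argument. The eigenfunction and the uniqueness statements are then obtained with the help of the ergodic theory of Aaronson, Denker and Urba\'nski \cite{ADU}.

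We reverse this order, so that no measure has to be constructed as a limit on the extension. A pointwise lower limit of normalised Green functions satisfies $\cL h\le h$ by Fatou's lemma, with no need for compactness. Recurrence forces every non-negative lower semicontinuous function with a finite Green sum to vanish. Applied once, this gives $\cL h=h$. Applied again, it gives a maximum principle and hence the uniqueness of $h$. This is enough to produce $c$, and once $c$ is known the eigenmeasure can be written down from the base. Its conservativity and uniqueness follow from one identity for the measure of $B\cap T^{-n}E$, namely \eqref{eq:duality} below. The passage to a normalised cohomologous potential and the convergence theorem for $\cL^{n}\1$, both used in \cite{Jae}, are not needed either.

Section \ref{sec:prelim} fixes the notation and states the Perron--Frobenius theorem for the base, which defines the objects $\mu_{\varphi_{c}}$, $h_{1}$ and $\nu_{1}$ in Theorem \ref{thm:main}. Section \ref{sec:proof} contains the proof.

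\subsection{Related results}

The step from uniqueness of $h$ to a homomorphism, by translating $h$ in the group coordinate, is due to Jaerisch in this setting \cite[Lemma 3.1]{Jae}. We keep this step and include its proof. Matsuzaki and Yabuki \cite{MY} use the same idea for Patterson--Sullivan measures, and Shur \cite{Shur} uses it for random walks. For amenable groups, a homomorphism can instead be obtained by averaging with an invariant mean, as in the work of Dougall and Sharp \cite{DS} and of Sharp \cite{Sharp}.

The statements of Propositions \ref{prop:function} and \ref{prop:measure} below are essentially contained in \cite{Sar01}. What we contribute is a direct proof of them, together with the observation that these parts of Sarig's theorem suffice. Our proofs adapt the classical potential theory of recurrent Markov chains and non-negative matrices \cite{VJ,Woess}, using a cone of functions of the kind found in Bowen's book \cite{Bowen}. The test for conservativity is the usual one from the Hopf decomposition \cite[Chapter 1]{Aar}. Green functions of Perron--Frobenius operators were used by Shwartz \cite{Shw} for transient potentials on locally compact shifts. Stadlbauer \cite{Sta} constructed eigenmeasures and eigenfunctions on possibly transient group extensions under a tightness hypothesis, again starting from the measures.

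\section{Preliminaries}\label{sec:prelim}

\subsection{Symbolic dynamics}

A \emph{Markov shift} $X$ consists of the one-sided sequences over a countable alphabet which are allowed by a $0$--$1$ incidence matrix. We write $T$ for the left shift, $|w|$ for the length of an admissible word $w$, and $[w]$ for the \emph{cylinder} of sequences beginning with $w$. The cylinders generate the topology. We always assume that $X$ is \emph{irreducible}, meaning that any symbol can be joined to any other by an admissible word. Then
\begin{equation}\label{eq:dense}
\text{for every }x\in X,\text{ the set }\bigcup_{n\ge0}T^{-n}\{x\}\text{ meets every cylinder.}
\end{equation}
If the joining words can be taken from one finite set of words of a common length, then $X$ is \emph{finitely primitive}.

For $\alpha>0$ let $d(x,y):=\e^{-\alpha m}$, where $m$ is the length of the longest common initial block of $x$ and $y$. A possibly unbounded function $f:X\to\R$ is \emph{H\"older continuous} if there are $\alpha,V>0$ such that $|f(x)-f(y)|\le Vd(x,y)$ whenever $x_{1}=y_{1}$. Put $K:=V/(\e^{\alpha}-1)$ and $S_{n}f:=\sum_{j=0}^{n-1}f\circ T^{j}$. Summing a geometric series gives
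\begin{equation}\label{eq:distortion}
|S_{|w|}f(wx)-S_{|w|}f(wy)|\le Kd(x,y)\qquad\text{if }x_{1}=y_{1}\text{ and }wx\in X.
\end{equation}

\subsection{Recurrent potentials}

Let $f$ be H\"older continuous. For Borel functions $u:X\to[0,\infty]$ and symbols $a$ we set
\[
\cL_{f}u(x):=\sum_{Ty=x}\e^{f(y)}u(y),\qquad Z_{n}(f,a):=\sum_{T^{n}y=y,\ y_{1}=a}\e^{S_{n}f(y)}.
\]
For $x\in[a]$ and $n\ge1$, the sums $\cL_{f}^{n}\1_{[a]}(x)$ and $Z_{n}(f,a)$ are both indexed by the words $w$ of length $n$ such that $w_{1}=a$ and $wa$ is admissible. Hence \eqref{eq:distortion} gives
\begin{equation}\label{eq:Z}
\e^{-K}Z_{n}(f,a)\le\cL_{f}^{n}\1_{[a]}(x)\le\e^{K}Z_{n}(f,a),\qquad x\in[a].
\end{equation}

\begin{defn}[\cite{Sar99,Sar01}]
The \emph{Gurevi\v{c} pressure} of $f$ is $\cP(f,T):=\limsup_{n}\frac{1}{n}\log Z_{n}(f,a)$. A potential of finite pressure is \emph{recurrent} if $\sum_{n}\e^{-n\cP(f,T)}Z_{n}(f,a)=\infty$.
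\end{defn}

By irreducibility and \eqref{eq:distortion}, neither notion depends on $a$, and $\cP(f,T)>-\infty$.

We write $\cL_{f}^{*}\nu=\rho\nu$ if $\int\cL_{f}u\,d\nu=\rho\int u\,d\nu$ for all Borel $u\ge0$. An \emph{eigenmeasure} with eigenvalue $\rho>0$ is a Borel measure which satisfies this equation and is positive and finite on cylinders. Taking $u=\1_{B\cap T^{-n}E}$ and iterating, we obtain
\begin{equation}\label{eq:duality}
\rho^{n}\nu(B\cap T^{-n}E)=\int_{E}\cL_{f}^{n}\1_{B}\,d\nu\qquad\text{for all Borel sets }B,E.
\end{equation}

A Borel set $E$ is \emph{wandering} if the sets $T^{-n}E$, $n\ge0$, are pairwise disjoint. A measure is \emph{conservative} if all wandering sets are null. In that case almost every point of a Borel set $B$ returns to $B$ infinitely often, because $B\setminus\bigcup_{n\ge1}T^{-n}B$ and all its preimages are wandering.

The following standard theorem will be applied only to the base. See \cite[Chapter 2]{MU}, and also \cite[Theorem 1 and Corollary 2]{Sar03}.

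\begin{thm}\label{thm:base}
Let $\Sigma$ be finitely primitive and let $f:\Sigma\to\R$ be H\"older continuous with $\rho:=\e^{\cP(f,\sigma)}<\infty$. There is a unique probability measure $\nu_{f}$ with $\cL_{f}^{*}\nu_{f}=\rho\nu_{f}$, and it is positive on cylinders. There is a H\"older continuous function $h_{f}$, bounded away from zero and infinity, with $\cL_{f}h_{f}=\rho h_{f}$ and $\int h_{f}\,d\nu_{f}=1$. The unique $\sigma$-invariant Gibbs measure of $f$ is $\mu_{f}=h_{f}\,d\nu_{f}$.
\end{thm}

\subsection{Group extensions}

The coding $(x,g)\mapsto((x_{1},g),(x_{2},g\Psi(x_{1})),\dots)$ turns $\Sigma\times G$ into a Markov shift over $I\times G$ with left shift $\sigma\rtimes\Psi$. Its cylinders are the sets $[w]\times\{g\}$. The potentials $\varphi\circ\pi_{1}$ and $\varphi_{c}$ are H\"older continuous with the same constants as $\varphi$, and
\begin{equation}\label{eq:operator}
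\cL_{\varphi\circ\pi_{1}}F(x,g)=\sum_{i\in I:\ ix\in\Sigma}\e^{\varphi(ix)}F\bigl(ix,g\Psi(i)^{-1}\bigr).
\end{equation}

\section{Proof of the main result}\label{sec:proof}

In the first two subsections, $f$ is a H\"older continuous potential of finite pressure on an irreducible Markov shift $(X,T)$, and $\cL:=\cL_{f}$. We fix a symbol $a$ and a point $z\in A:=[a]$.

\subsection{Eigenfunctions}

If $u\ge0$ and $\cL u\le u$, then keeping a single term of $\cL^{n}u(x)$ shows that
\begin{equation}\label{eq:oneterm}
u(x)\ge\e^{S_{n}f(y)}u(y)\qquad\text{whenever }T^{n}y=x.
\end{equation}

\begin{lem}\label{lem:diverge}
Let $f$ be recurrent with $\cP(f,T)=0$. If $u\ge0$ is lower semicontinuous and not identically zero, then $\sum_{n\ge0}\cL^{n}u=\infty$ everywhere.
\end{lem}

\begin{proof}
The function $u$ is bounded away from zero on some cylinder, which by irreducibility we may take to be of the form $[wa]$. By \eqref{eq:distortion}, $\cL^{|w|}u\ge\varepsilon\1_{A}$ for some $\varepsilon>0$. Recurrence and \eqref{eq:Z} now show that $U:=\sum_{n\ge0}\cL^{n}u$ is infinite on $A$. Since $\cL U\le U$, it is infinite everywhere by \eqref{eq:dense} and \eqref{eq:oneterm}.
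\end{proof}

\begin{prop}\label{prop:function}
Let $f$ be recurrent with $\cP(f,T)=0$. There is a continuous function $h:X\to\R^{+}$ with $\cL h=h$, bounded away from zero on each cylinder. Every continuous $u:X\to[0,\infty)$ with $\cL u=u$ is a multiple of $h$.
\end{prop}

\begin{proof}
\emph{Existence.} Call $u:X\to[0,\infty]$ \emph{regular} if $u(x)\le\e^{Kd(x,y)}u(y)$ whenever $x_{1}=y_{1}$. Finite regular functions are continuous. Regularity is preserved by positive multiples, countable sums and lower limits. It is also preserved by $\cL$, because prefixing a symbol multiplies distances by $\e^{-\alpha}$ and $(V+K)\e^{-\alpha}=K$.

For $0<s<1$ consider the Green function $U_{s}:=\sum_{n\ge0}s^{n}\cL^{n}\1_{A}$. It is regular and satisfies $s\cL U_{s}\le U_{s}$. Also $1\le U_{s}(z)<\infty$, by \eqref{eq:Z} and $\cP(f,T)=0$. Choose $s_{k}\uparrow1$ and put
\[
h:=\liminf_{k\to\infty}\frac{U_{s_{k}}}{U_{s_{k}}(z)}.
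\]
Then $h$ is regular, $h(z)=1$, and $\cL h\le h$ by Fatou's lemma. By \eqref{eq:dense} and \eqref{eq:oneterm} with $x=z$, the function $h$ is finite at some point of each cylinder of length one, hence everywhere by regularity. Since $h\ge\e^{-K}$ on $A$, the same two facts show that $h>0$ everywhere. By regularity it is then bounded away from zero on each cylinder.

Both $h$ and $\cL h$ are finite and regular, so $h-\cL h\ge0$ is continuous. For every $N$,
\[
\sum_{n=0}^{N-1}\cL^{n}(h-\cL h)=h-\cL^{N}h\le h<\infty.
\]
Lemma \ref{lem:diverge} therefore gives $\cL h=h$.

\emph{Uniqueness.} Fix $x\in X$, and put $t:=u(x)/h(x)$ and $v:=\max\{u-th,0\}$. We have $\cL v\ge0$ and $\cL v\ge\cL u-t\cL h=u-th$, so $\cL v\ge v$. Moreover $\cL v$ is lower semicontinuous, being a countable sum of non-negative continuous functions. Thus $\cL v-v\ge0$ is lower semicontinuous. Since $v\le u$, for every $N$ we have
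\[
\sum_{n=0}^{N-1}\cL^{n}(\cL v-v)=\cL^{N}v-v\le\cL^{N}u=u<\infty.
\]
Lemma \ref{lem:diverge} gives $\cL v=v$. As $v(x)=0$, it follows from \eqref{eq:dense} and \eqref{eq:oneterm} that $v$ vanishes on a dense set, and hence everywhere. This says that $u/h$ attains its maximum at $x$. Since $x$ was arbitrary, $u/h$ is constant.
\end{proof}

\subsection{Eigenmeasures}

\begin{prop}\label{prop:measure}
An eigenmeasure $\nu$ with eigenvalue $\rho$ is conservative if and only if $f$ is recurrent and $\cP(f,T)=\log\rho$. In that case, every eigenmeasure with eigenvalue $\rho$ is a multiple of $\nu$.
\end{prop}

\begin{proof}
Replacing $f$ by $f-\log\rho$, we may assume that $\rho=1$.

\emph{Conservativity.} By \eqref{eq:Z} and \eqref{eq:duality},
\[
\e^{-K}Z_{n}(f,a)\le\frac{\nu(A\cap T^{-n}A)}{\nu(A)}\le\e^{K}Z_{n}(f,a).
\]
The middle term is at most $1$. If $\nu$ is conservative, then its sum over $n$ diverges by the Borel--Cantelli lemma. So $Z_{n}(f,a)$ is bounded and not summable, which implies that $\cP(f,T)=0$ and that $f$ is recurrent.

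Conversely, let $f$ be recurrent with $\cP(f,T)=0$. By \eqref{eq:duality} and Lemma \ref{lem:diverge}, for every cylinder $B$,
\begin{equation}\label{eq:infinite}
\sum_{n\ge0}\nu(B\cap T^{-n}E)=\infty\qquad\text{whenever }\nu(E)>0.
\end{equation}
For a wandering set $E$ this sum is at most $\nu(B)<\infty$. Hence $\nu$ is conservative.

\emph{Uniqueness.} Let $E$ be the set of points whose orbit visits a given cylinder $B$ only finitely often. Then $T^{-1}E=E$, and $\nu(B\cap E)=0$ by conservativity, so $\nu(E)=0$ by \eqref{eq:infinite}. Thus almost every orbit visits $B$ infinitely often. The same holds for any other eigenmeasure $\nu'$ with eigenvalue $1$.

Let $C$ be a cylinder of length $m$, and let $B_{k}:=[z_{1}\dots z_{k}]$. Sort the points of $C$ by the first time $n\ge m$ at which their orbit is in $B_{k}$. Apart from a set which is null for both measures, this partitions $C$ into cylinders $[wz_{1}\dots z_{k}]$, where $w$ ranges over a set $W$ of words which depends only on $C$ and $B_{k}$. By \eqref{eq:duality},
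\[
\nu(C)=\int_{B_{k}}\sum_{w\in W}\e^{S_{|w|}f(wx)}\,d\nu(x),
\]
and likewise for $\nu'$. By \eqref{eq:distortion}, the integrand differs from its value at $z$ by a factor of at most $\exp(K\e^{-\alpha k})$. So $\nu(C)/\nu(B_{k})$ and $\nu'(C)/\nu'(B_{k})$ agree up to a factor of at most $\exp(2K\e^{-\alpha k})$, and therefore
\[
\frac{\nu'(C)}{\nu(C)}=\lim_{k\to\infty}\frac{\nu'(B_{k})}{\nu(B_{k})}.
\]
The right-hand side does not involve $C$. Hence $\nu'$ agrees with a fixed multiple of $\nu$ on all cylinders, and so on all Borel sets.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Subtracting a constant from $\varphi$, we may assume that $P=0$. Write $\cL:=\cL_{\varphi\circ\pi_{1}}$.

\emph{Lifting from the base.} Let $c:G\to(\R^{+},\cdot)$ be any homomorphism. For $u\ge0$ on $\Sigma$ and $F\ge0$ on $\Sigma\times G$, put $(u\otimes c)(x,g):=u(x)c(g)$ and $F_{c}(x):=\sum_{g\in G}F(x,g)/c(g)$. From \eqref{eq:operator}, substituting $g\Psi(i)$ for $g$ in the second case, we obtain
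\begin{equation}\label{eq:lift}
\cL(u\otimes c)=(\cL_{\varphi_{c}}u)\otimes c,\qquad(\cL F)_{c}=\cL_{\varphi_{c}}(F_{c}).
\end{equation}
If $\cP(\varphi_{c},\sigma)<\infty$, we use Theorem \ref{thm:base} to define
\[
h^{c}:=h_{\varphi_{c}}\otimes c,\qquad\nu^{c}:=(c\circ\pi_{2})^{-1}\,d(\nu_{\varphi_{c}}\times\lambda).
\]
Since $\int F\,d\nu^{c}=\int F_{c}\,d\nu_{\varphi_{c}}$, the identities \eqref{eq:lift} show that $h^{c}$ is an eigenfunction and $\nu^{c}$ an eigenmeasure of $\cL$, both with eigenvalue $\e^{\cP(\varphi_{c},\sigma)}$. The measure $h^{c}\,d\nu^{c}=\mu_{\varphi_{c}}\times\lambda$ has the same null sets as $\nu^{c}$. Proposition \ref{prop:measure} therefore gives
\begin{equation}\label{eq:criterion}
\mu_{\varphi_{c}}\times\lambda\text{ is conservative}\iff\varphi\circ\pi_{1}\text{ is recurrent and }\cP(\varphi_{c},\sigma)=0.
\end{equation}
This proves the `if' part of the theorem. From now on we assume that $\varphi\circ\pi_{1}$ is recurrent.

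\emph{Existence of $c$.} Let $h$ be given by Proposition \ref{prop:function}. By \eqref{eq:operator}, for each $g\in G$ the function $(x,\gamma)\mapsto h(x,g\gamma)$ is also fixed by $\cL$. Hence $h(x,g\gamma)=c(g)h(x,\gamma)$ for some constant $c(g)>0$. It follows that $c$ is a homomorphism and that $h=u\otimes c$ with $u:=h(\cdot,\id)$. By \eqref{eq:lift}, $\cL_{\varphi_{c}}u=u$.

Fix $i\in I$, $x\in[i]$ and $\varepsilon>0$ with $u\ge\varepsilon\1_{[i]}$. For all $n\ge1$,
\[
Z_{n}\bigl(\varphi\circ\pi_{1},(i,\id)\bigr)\le Z_{n}(\varphi_{c},i)\le\e^{K}\cL_{\varphi_{c}}^{n}\1_{[i]}(x)\le\e^{K}\varepsilon^{-1}u(x).
\]
The first inequality holds because a point $(y,\id)$ of period $n$ satisfies $\sigma^{n}y=y$ and $\Psi(y_{1}\dots y_{n})=\id$, so that $S_{n}\varphi(y)=S_{n}\varphi_{c}(y)$. The second is \eqref{eq:Z}. Taking exponential growth rates gives $\cP(\varphi_{c},\sigma)=0$. This proves (\ref{it:pressure}), and $\mu_{\varphi_{c}}\times\lambda$ is conservative by \eqref{eq:criterion}.

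\emph{The remaining assertions.} Let $c'$ be any homomorphism such that $\cP(\varphi_{c'},\sigma)<\infty$ and $\mu_{\varphi_{c'}}\times\lambda$ is conservative. By \eqref{eq:criterion} we have $\cL h^{c'}=h^{c'}$. So $h^{c'}$ is a multiple of $u\otimes c$ by Proposition \ref{prop:function}, and hence $c'=c$.

By \eqref{eq:lift}, every positive continuous fixed point of $\cL_{\varphi_{c}}$ lifts to one of $\cL$. Proposition \ref{prop:function} thus gives both uniqueness claims in (\ref{it:function}), with $h_{1}=h_{\varphi_{c}}$. Proposition \ref{prop:measure} applied to $\nu^{c}$ gives (\ref{it:measure}), with $\nu_{1}=\nu_{\varphi_{c}}$. Finally, (\ref{it:equilibrium}) is the identity $h^{c}\,d\nu^{c}=\mu_{\varphi_{c}}\times\lambda$.
\end{proof}

\begin{rem*}
Recurrence is sometimes defined by the existence of a conservative eigenmeasure, as in the introduction of \cite{Jae}. The proof shows that the two definitions agree for $\varphi\circ\pi_{1}$: such a measure forces recurrence by Proposition \ref{prop:measure}, and in the recurrent case $\nu^{c}$ is such a measure.

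The ergodicity of $\mu_{\varphi_{c}}\times\lambda$, which is used for the amenability corollary in \cite{Jae}, also follows. If $E$ is an invariant Borel set, then $(1+\1_{E})\,d\nu^{c}$ is an eigenmeasure with the same eigenvalue as $\nu^{c}$. It is therefore a multiple of $\nu^{c}$, so $E$ or its complement is null.
\end{rem*}

\begin{thebibliography}{99}

\bibitem{Aar} J.~Aaronson, \emph{An introduction to infinite ergodic theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

\bibitem{ADU} J.~Aaronson, M.~Denker and M.~Urba\'nski, \emph{Ergodic theory for Markov fibred systems and parabolic rational maps}, Trans. Amer. Math. Soc. \textbf{337} (1993), 495--548.

\bibitem{Bowen} R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{DS} R.~Dougall and R.~Sharp, \emph{Anosov flows, growth rates on covers and group extensions of subshifts}, Invent. Math. \textbf{223} (2021), 445--483.

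\bibitem{Jae} J.~Jaerisch, \emph{Recurrence and pressure for group extensions}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 108--126; arXiv:1205.4490.

\bibitem{MY} K.~Matsuzaki and Y.~Yabuki, \emph{The Patterson--Sullivan measure and proper conjugation for Kleinian groups of divergence type}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 657--665.

\bibitem{MU} R.~D.~Mauldin and M.~Urba\'nski, \emph{Graph directed Markov systems}, Cambridge Tracts in Math. 148, Cambridge Univ. Press, 2003.

\bibitem{Sar99} O.~Sarig, \emph{Thermodynamic formalism for countable Markov shifts}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 1565--1593.

\bibitem{Sar01} O.~Sarig, \emph{Thermodynamic formalism for null recurrent potentials}, Israel J. Math. \textbf{121} (2001), 285--311.

\bibitem{Sar03} O.~Sarig, \emph{Existence of Gibbs measures for countable Markov shifts}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1751--1758.

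\bibitem{Sharp} R.~Sharp, \emph{Gurevi\v{c} pressure and equidistribution for amenable extensions of countable state Markov shifts}, arXiv:2510.15663.

\bibitem{Shur} M.~G.~Shur, \emph{Exponentials and $R$-recurrent random walks on groups}, arXiv:1511.02810.

\bibitem{Shw} O.~Shwartz, \emph{Thermodynamic formalism for transient potential functions}, arXiv:1711.03627.

\bibitem{Sta} M.~Stadlbauer, \emph{On conformal measures and harmonic functions for group extensions}, arXiv:1712.02041.

\bibitem{VJ} D.~Vere-Jones, \emph{Ergodic properties of nonnegative matrices I}, Pacific J. Math. \textbf{22} (1967), 361--386.

\bibitem{Woess} W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Tracts in Math. 138, Cambridge Univ. Press, 2000.

\end{thebibliography}

\end{document}
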